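\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\up}{\big\uparrow}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hi}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Universality and complexity of Sylow branching coefficients]{Universality and complexity of Sylow branching coefficients for symmetric groups}
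\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be a Sylow $p$-subgroup of the symmetric group $\fS_n$. We prove that the Sylow branching coefficients of $\fS_n$ are universal when $p=2$: the coefficients of any polynomial over $\N_0$ are the multiplicities along a face of the set of constituents of $\theta\up^{\fS_n}$, for some $\theta\in\Irr(P_n)$. We then determine the complexity of these coefficients for every prime. They can be computed in time $n^{O(\log n)}$, and this is optimal under the Exponential Time Hypothesis. For $p=2$ the same lower bound holds for deciding positivity. For $p=3$ we exhibit linear characters whose constituents are bounded by de Rham's trisection curve.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How the characters of a finite group $G$ behave on a Sylow $p$-subgroup $P$ is a question that goes back at least to Brauer's list of problems \cite{Brauer}. The multiplicities $[\chi_P,\theta]$, for $\chi\in\Irr(G)$ and $\theta\in\Irr(P)$, are called \emph{Sylow branching coefficients}. Even those with $\theta$ trivial carry structural information: together with the character degrees, they detect whether $P$ is normal \cite{MN,GLLV}.

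\smallskip

These numbers have been studied most closely for symmetric groups. Let $P_n$ be a Sylow $p$-subgroup of $\fS_n$, and let $\chi^\lambda\in\Irr(\fS_n)$ be labelled by the partition $\lambda$. For $\theta\in\Irr(P_n)$ we write
$$Z^\lambda_\theta=[(\chi^\lambda)_{P_n},\theta]\qquad\text{and}\qquad\Omega(\theta)=\{\lambda\vdash n\mid Z^\lambda_\theta\neq0\}.$$
Giannelli and Law determined $\Omega(\theta)$ when $p$ is odd and $\theta$ is trivial \cite{GL18}. For $p\ge5$ they went on to treat linear characters \cite{GL21} and arbitrary irreducible characters \cite{GL25}. Their descriptions are strikingly simple: $\Omega(\theta)$ is often just the set of partitions fitting inside an explicit square. They pointed out in \cite[Remark 1.1]{GL21} that the primes $2$ and $3$ behave differently, and that for $p=2$ they had no conjectural description of these sets. The later work at the prime $2$ in \cite{LO,GV,Vanzi} concerns the trivial character or hook partitions.

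Two questions underlie this programme. What do the sets $\Omega(\theta)$ look like at the small primes? And, for any prime, is there an efficient formula for the numbers $Z^\lambda_\theta$ themselves?

Our first result shows that for $p=2$ the sets $\Omega(\theta)$ can look like anything at all. Let $\Omega_l(\theta)\subseteq\Z^l$ be the set of those $\lambda\in\Omega(\theta)$ with at most $l$ parts. We put $Z^\gamma_\theta=0$ if $\gamma\in\Z^l$ is not a partition of $n$.

\begin{thmA}
Let $p=2$ and $d,m,N\in\N$. Let $f=f_1\cdots f_m$, where each $f_i\in\N_0[t_1,\dots,t_d]$ is non-zero, has degree at most $N$, and has coefficient sum at most $N$. Then there exist a power of two $n\le 2^{20}4^dm^2N^{10}$, a character $\theta\in\Irr(P_n)$, an integer $l$ and an injective affine map $\Lambda:\Z^d\to\Z^l$ such that
$$f=\sum_{b\in\Z^d}Z^{\Lambda(b)}_\theta\,t^b.$$
The non-zero terms account for exactly those elements of $\Omega_l(\theta)$ which lie on a certain face of its convex hull. Moreover, $\theta$ and $\Lambda$ can be computed in time $(2^dmN)^{O(1)}$.
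\end{thmA}

Thus every finite set of lattice points, with arbitrary prescribed multiplicities, occurs as a face of some $\Omega_l(\theta)$. The bound on $n$ gives quantitative consequences. For instance, there are characters $\theta$ for which $\Omega_l(\theta)$ is not a union of fewer than $n^{c\log n}$ sets defined by linear inequalities, where $c>0$ is an absolute constant (Corollary~\ref{cor:convex}).

Our second result answers the question about efficient formulas, for all primes. We use the Exponential Time Hypothesis (ETH), which asserts that 3-SAT cannot be solved in subexponential time; see Section~\ref{sec:eth}. The input consists of $\lambda$ and the labelled trees describing $\theta$, so its length is at most polynomial in $n$.

\begin{thmB}
Let $p$ be any prime.
\begin{itemize}
\item[(i)] The coefficient $Z^\lambda_\theta$ can be computed in time $n^{O(\log n)}$.
\item[(ii)] Assume ETH. Then there is $\varepsilon>0$, depending only on $p$, such that no algorithm computes $Z^\lambda_\theta$ in time $O(n^{\varepsilon\log n})$.
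\item[(iii)] Assume ETH and let $p=2$. Then there is $\varepsilon>0$ such that no algorithm decides whether $\lambda\in\Omega(\theta)$ in time $O(n^{\varepsilon\log n})$.
\end{itemize}
\end{thmB}

So, under ETH, the complexity of Sylow branching is exactly $n^{\Theta(\log n)}$. In particular, for no prime is there a formula that can be evaluated in polynomial time, and the sets $\Omega(\theta)$ at the prime $2$ admit no description that can be checked in polynomial time. On the other hand, (i) shows that under ETH these problems are not NP-hard. This separates them from the positivity of Kronecker and plethysm coefficients, which is NP-hard \cite{IMW,FI}, and places them beside quasi-polynomial problems such as the computation of the VC dimension \cite{PY}.

At the prime $3$, an intricate structure is already visible for linear characters and partitions with three parts. To \emph{trisect} a convex polygon is to replace it by the convex hull of the points dividing its edges into three equal pieces. Repeated trisection converges to the curve studied by de Rham \cite{dR}. The character $\phi(1,\dots,1)$ below is defined in Section~\ref{sec:sylow}.

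\begin{thmC}
Let $p=3$, let $n=3^k$ with $k\ge2$, and let $\phi=\phi(1,\dots,1)$. Let $Q_k\subseteq\R^3$ be the convex hull of all permutations of the elements of $\Omega_3(\phi)$. Then $3^{-k}Q_k$ is obtained from the standard triangle by $k$ successive trisections. Any system of linear inequalities which defines $\Omega_3(\phi)$, among the partitions of $n$ with at most three parts, has at least $2^{k-2}$ members.
\end{thmC}

\begin{rem}
Theorems A, B(i) and C are unconditional, while the lower bounds in Theorem B depend on ETH. The characters that we construct for Theorems A and B are not linear. We do not determine $\Omega(\phi)$ for linear $\phi$ when $p\in\{2,3\}$, and we prove no lower bound for deciding positivity when $p$ is odd.\hfill$\lozenge$
\end{rem}

Our method is to study the constituents of $\theta\up^{\fS_n}$ which maximise a linear functional. Extremal constituents of plethysms were investigated in \cite{PW,DPW}, and the constituents with longest first row play a part in \cite[Section 4]{GL21}. The idea of proving hardness on a boundary face, where multiplicities reduce to counts of monomials, comes from \cite{IMW,FI}. The new observation is that one step of the wreath product construction performs a subtraction on the monomials next to the leading one. When $p=2$ these subtractions can be assembled into a circuit of small depth. For odd $p$ we combine the faces with polynomial interpolation, in the manner of Valiant \cite{Valiant}.

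\smallskip

Section~\ref{sec:prelims} fixes notation and develops the calculus of leading terms. Section~\ref{sec:two} deals with the prime $2$ and contains the proof of Theorem A. Section~\ref{sec:odd} treats odd primes, and Theorems B and C are proved in Section~\ref{sec:final}.

\section{Notation and preliminaries}\label{sec:prelims}

For $m\in\N$ we write $[m]=\{1,\dots,m\}$, and for $v\in\N_0^d$ we write $|v|$ for the sum of its entries. Logarithms are to base $2$.

\subsection{The characters of $P_n$}\label{sec:sylow}
We follow \cite[Chapter 4]{JK} and \cite{GL21}. The group $P_p$ is cyclic, with irreducible characters $\phi_0,\dots,\phi_{p-1}$, where $\phi_0$ is trivial. Moreover, $P_{p^{k+1}}=P_{p^k}\wr P_p$. We say that the elements of $\Irr(P_{p^k})$ have \emph{level} $k$. The characters of level $k+1$ are the following.
\begin{itemize}
\item[(a)] The induced characters $\cY(\theta_1,\dots,\theta_p):=(\theta_1\times\cdots\times\theta_p)\up^{P_{p^{k+1}}}$, where $\theta_1,\dots,\theta_p$ have level $k$ and are not all equal.
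\item[(b)] The characters $\cX(\theta;\phi_i)$, where $\theta$ has level $k$. Here $\cX(\theta;\phi_i)$ is the product of the canonical extension of $\theta\times\cdots\times\theta$ with the inflation of $\phi_i$.
\end{itemize}
The only coincidences in this list come from rotating the tuple in (a). The linear character $\phi(s_1,\dots,s_k)$ is obtained from the character of level $0$ by applying $\cX(\,\cdot\,;\phi_{s_1}),\dots,\cX(\,\cdot\,;\phi_{s_k})$ in turn.

For arbitrary $n$, the group $P_n$ is a direct product of groups $P_{p^k}$, according to the $p$-adic expansion of $n$. Recording the choices (a) and (b) therefore describes $\theta\in\Irr(P_n)$ by labelled trees with $n$ leaves in total; compare \cite{GL25}. This is how $\theta$ is presented to an algorithm.

\subsection{Symmetric functions}
Our reference is \cite[Chapter I]{Mac}. For $\theta\in\Irr(P_n)$, let
$$F_\theta=\sum_{\lambda\vdash n}Z^\lambda_\theta\,s_\lambda$$
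be the Frobenius characteristic of $\theta\up^{\fS_n}$. Let $\psi$ be the ring homomorphism given by $x_i\mapsto x_i^p$, and define
$$\sT_0F=\frac{F^p+(p-1)\psi F}{p},\qquad \sT_1F=\frac{F^p-\psi F}{p}.$$
These are the plethysms of $F$ into the characteristics of $\phi_0\up^{\fS_p}$ and of $\phi_i\up^{\fS_p}$ for $i\ne0$. By \cite[I.7, I.8 and Appendix A]{Mac} we have
\begin{equation}\label{eq:rec}
F_{\cY(\theta_1,\dots,\theta_p)}=F_{\theta_1}\cdots F_{\theta_p},\qquad F_{\cX(\theta;\phi_0)}=\sT_0F_\theta,\qquad F_{\cX(\theta;\phi_i)}=\sT_1F_\theta\quad(i\neq0).
\end{equation}
At level $0$ we have $F_\theta=x_1+x_2+\cdots$. Let $y_j$ denote the power sum of degree $p^j$, so that $\psi y_j=y_{j+1}$. By \eqref{eq:rec}, every $F_\theta$ lies in $\mathbb{Q}[y_0,y_1,\dots]$.

We usually work in finitely many variables $x_1,\dots,x_l$, and we apply $\sT_0$ and $\sT_1$ to Laurent polynomials over $\N_0$. We regard such a polynomial as a sum of monomials with repetitions, and call these monomials its \emph{terms}. If $G=m_1+\cdots+m_r$, then
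\begin{equation}\label{eq:necklace}
\sT_1G=\sum m_{i_1}\cdots m_{i_p}\qquad\text{and}\qquad \sT_0G=\sT_1G+\sum_i m_i^p,
\end{equation}
where the first sum has one summand for each rotation class of non-constant sequences in $[r]^p$. Separating the sequences according to the number of entries which index the term $1$ gives the following lemma.

\begin{lemma}\label{lem:expand}
Let $G=m_1+\cdots+m_r$ be a sum of monomials. Then
$$\sT_0(1+G)=1+G+H_0\qquad\text{and}\qquad\sT_1(1+G)=G+H_1,$$
where every term of $H_0$ and of $H_1$ is a product of two or more terms of $G$. If $p=2$, then $H_1=\sum_{i<j}m_im_j$.
\end{lemma}

\subsection{Leading terms}
Fix $w\in\R^l$. The \emph{cost} of a Laurent monomial is $c(x^\gamma)=-w\cdot\gamma$. Costs add under multiplication, and $c(x_j/x_i)=w_i-w_j$. We use three pieces of notation.
\begin{itemize}
\item[$\circ$] $\lead F$ is the sum of the terms of $F$ of least cost. We have $\lead(FG)=\lead F\cdot\lead G$.
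\item[$\circ$] $\hi{C}$ stands for an unspecified, possibly empty, sum of monomials of cost at least $C$.
\item[$\circ$] $F\sim G$ means that $F=x^\alpha G$ for some $\alpha\in\Z^l$. This relation is preserved by products, by $\sT_0$ and by $\sT_1$.
\end{itemize}
When $w$ is decreasing, Sylow branching coefficients can be read off leading terms.

\begin{lemma}\label{lem:face}
Let $w_1>\cdots>w_r>w_{r+1}=\cdots=w_l$, where $r<l$. Suppose that $F_\theta(x_1,\dots,x_l)\neq0$. Then
$$\lead F_\theta=\sum_\lambda Z^\lambda_\theta\;x_1^{\lambda_1}\cdots x_r^{\lambda_r}\,s_{(\lambda_{r+1},\dots,\lambda_l)}(x_{r+1},\dots,x_l),$$
where $\lambda$ runs over the elements of $\Omega_l(\theta)$ which maximise $w\cdot\lambda$. In particular, if $w$ is strictly decreasing then $\lead F_\theta=\sum_\lambda Z^\lambda_\theta x^\lambda$, summed over the same partitions.
\end{lemma}

\begin{proof}
Consider a semistandard tableau of shape $\lambda\vdash n$ and weight $\gamma\in\N_0^l$. Its entries not exceeding $i$ lie in the first $i$ rows. Hence
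$$w\cdot\gamma=w_ln+\sum_{i=1}^r(w_i-w_{i+1})(\gamma_1+\cdots+\gamma_i)\le w\cdot\lambda,$$
with equality if and only if row $i$ is filled with the entry $i$ for each $i\le r$. This determines $\lead s_\lambda$. The lemma follows because the coefficients $Z^\lambda_\theta$ are non-negative.
\end{proof}

\subsection{Subset sums}\label{sec:eth}
The \emph{size} of a 3-CNF formula is its total number of variables and clauses. We use ETH in the following form, which is equivalent to the usual one by the Sparsification Lemma \cite{IPZ}: there is $\delta>0$ such that no algorithm decides the satisfiability of formulas of size $M$ in time $O(2^{\delta M})$.

\begin{lemma}\label{lem:subset}
Given a 3-CNF formula of size $M$, let $d=\lceil\sqrt M\rceil$. One can compute in polynomial time $m\le2M$ vectors $v_1,\dots,v_m\in\N_0^d$ and a vector $b\in\N_0^d$, with all entries less than $10^d$, such that the formula is satisfiable if and only if $b=\sum_{i\in J}v_i$ for some $J\subseteq[m]$.
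\end{lemma}

\begin{proof}
The standard reduction to Subset Sum \cite[Section 34.5.5]{CLRS} produces at most $2M$ integers and a target, each with at most $M$ decimal digits. Adding any of these integers causes no carries. Cut the digits into $d$ blocks of length at most $d$, and use the blocks as coordinates.
\end{proof}

\section{The prime $2$}\label{sec:two}

Throughout this section $p=2$. Our building blocks are characters for which the two cheapest terms of $F_\theta$ are well separated from the rest.

\begin{defn}
Let $u$ be a Laurent monomial and suppose that $0<c(u)<C\le2c(u)$. We call $\theta$ a \emph{$(u,C)$-switch} if
$$F_\theta\sim1+u+\hi{C}.$$
If $C=2c(u)$, then we call $\theta$ a \emph{$u$-switch}.
\end{defn}

Theorem A rests on the next two results. The first provides, for one fixed $w$, switches whose second terms realise all exponent vectors in a large simplex. The second gets around the requirement in Section~\ref{sec:sylow}(a) that the two factors be different. We prove both in Section~\ref{sec:proofs}, after deducing the theorem. When $w$ is strictly decreasing, we put $g=\min\{w_1-w_2,\,w_2-w_3\}$.

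\begin{prop}\label{prop:switches}
Let $d,D\in\N$ and $l=4D+2d+3$. There exist a strictly decreasing $w\in\R^l$ and Laurent monomials $u,q_1,\dots,q_d$ with the following properties.
\begin{itemize}
\item[(i)] The monomials $q_1,\dots,q_d$ are multiplicatively independent and have cost $0$, and $0<2c(u)\le g$.
\item[(ii)] For every $v\in\N_0^d$ with $|v|\le\binom{2D}{D}$ there is a $uq^v$-switch of level $8D+2d+3$, where $q^v=q_1^{v_1}\cdots q_d^{v_d}$.
\end{itemize}
\end{prop}

\begin{lemma}\label{lem:product2}
Let $l\ge3$ and let $w$ be strictly decreasing. Let $\theta_1,\dots,\theta_r$ be characters, not necessarily distinct, with levels in $[k]$. Then there is a character $\theta$ of level at most $k+2\lceil\log r\rceil+2$ such that
$$F_\theta\sim F_{\theta_1}\cdots F_{\theta_r}\,(1+\hi{g}).$$
\end{lemma}

\begin{proof}[Proof of Theorem A]
Let $D=\max\{1,\lceil\log N\rceil\}$, so that $\binom{2D}{D}\ge2^D\ge N$. Take $w,u,q_1,\dots,q_d$ from Proposition~\ref{prop:switches}.

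Write $f_i$ as a sum of at most $N$ monomials $t^v$. For each of them choose a $uq^v$-switch, and apply Lemma~\ref{lem:product2} to these switches. Every monomial $uq^v$ has cost $c(u)$, and $g\ge2c(u)$. We therefore obtain a character $\eta_i$ with
$$F_{\eta_i}\sim1+u\,f_i(q)+\hi{2c(u)}.$$
By Lemma~\ref{lem:expand}, $F_{\cX(\eta_i;\phi_1)}\sim u\,f_i(q)+\hi{2c(u)}$, and so $\lead F_{\cX(\eta_i;\phi_1)}\sim f_i(q)$. Now apply Lemma~\ref{lem:product2} to the $m$ characters $\cX(\eta_i;\phi_1)$. This gives a character $\theta$ and a vector $\alpha\in\Z^l$ such that
$$\lead F_\theta=x^\alpha f(q_1,\dots,q_d).$$

Define $\Lambda$ by $x^{\Lambda(b)}=x^\alpha q^b$. This map is affine and injective, and $w\cdot\Lambda(b)$ does not depend on $b$. Lemma~\ref{lem:face} now shows that $Z^{\Lambda(b)}_\theta$ is the coefficient of $t^b$ in $f$. It also shows that the non-zero coefficients account for exactly those $\lambda\in\Omega_l(\theta)$ which maximise $w\cdot\lambda$.

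Since $D\le\log N+1$, the level of $\theta$ is at most
$$(8\log N+2d+11)+(2\log N+4)+1+(2\log m+4).$$
This gives the stated bound on $n$. Finally, the proofs in Section~\ref{sec:proofs} construct the tree of $\theta$ explicitly, in time polynomial in $n$. We find $\alpha$ by recording the monomial suppressed by $\sim$ at each node.
\end{proof}

\begin{cor}\label{cor:convex}
There is $c>0$ such that, for infinitely many $n$, some $\theta\in\Irr(P_n)$ and $l\in\N$ have the following property. If $K_1,\dots,K_r\subseteq\R^l$ are convex and $\Omega_l(\theta)$ is the set of partitions of $n$ in $K_1\cup\cdots\cup K_r$, then $r\ge n^{c\log n}$.
\end{cor}

\begin{proof}
Apply Theorem A with $m=d$ and $f_i=\sum_{0\le j<2^d}t_i^{2j}$. Then $n\le2^{O(d)}$, and $f$ has $2^{d^2}$ exponent vectors, all with even entries. Let $b\ne b'$ be two of them. The first lattice point $b''$ after $b$ on the segment from $b$ to $b'$ differs from $b$ by a primitive vector, so it has an odd entry. Hence $\Lambda(b'')\notin\Omega_l(\theta)$. But $\Lambda(b'')$ is a partition of $n$, since it is an integer point between two such partitions. So no $K_j$ contains both $\Lambda(b)$ and $\Lambda(b')$, and $r\ge2^{d^2}$.
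\end{proof}

\subsection{Proofs of Proposition~\ref{prop:switches} and Lemma~\ref{lem:product2}}\label{sec:proofs}

We begin with two operations on switches. The second one subtracts exponent vectors.

\begin{lemma}\label{lem:gate}
Let $\theta$ be a $(u,C)$-switch.
\begin{itemize}
\item[(i)] The character $\cX(\theta;\phi_0)$ is a $(u,C)$-switch.
\item[(ii)] Let $\theta'$ be a $(u',C)$-switch of the same level as $\theta$, and suppose that
$$0<2c(u'/u)\le C-c(u).$$
Then $\theta\neq\theta'$, and $\theta'\ominus\theta:=\cX(\cY(\theta,\theta');\phi_1)$ is a $(u'/u)$-switch.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:expand}, since $2c(u)\ge C$.

In (ii), the gap between the two least costs is $c(u)$ in $F_\theta$ and $c(u')$ in $F_{\theta'}$. Hence $\theta\ne\theta'$. Any product of two monomials of cost at least $c(u)$ has cost at least $C$. So $F_\theta F_{\theta'}\sim1+u+u'+\hi{C}$, and Lemma~\ref{lem:expand} gives
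$$F_{\theta'\ominus\theta}\sim u+u'+\hi{C}\sim1+u'/u+\hi{C-c(u)}.\qedhere$$
\end{proof}

\begin{eg}
Let $\theta=\cX(\cY(\phi_0,\phi_1);\phi_1)\in\Irr(P_8)$ and $l=3$. If $w_2-w_3$ is slightly larger than $w_1-w_2$, then $\theta=\phi_1\ominus\phi_0$ is a switch for $x_1x_3/x_2^2$. If $w=(2,1,0)$, then the two cheapest terms tie, and $\lead F_\theta=x_1^5x_2^3+x_1^6x_2x_3$. Thus $Z_\theta^{(5,3)}=Z_\theta^{(6,1,1)}=1$.\hfill$\lozenge$
\end{eg}

\begin{proof}[Proof of Proposition~\ref{prop:switches}]
Let $R=2D+d+1$, so that $l=2R+1$. Choose a function $e:[R]\to\{0,1,\dots,2D\}$ which takes the value $D$ at $d+1$ indices $i_0,\dots,i_d$, and takes every other value exactly once. Set
$$a_i=4^{-i},\qquad \epsilon=\tfrac12\,a_{R+1}\,(2/3)^{2D},\qquad\delta_i=\epsilon\,(3/2)^{e(i)}.$$
Then $0<\delta_i\le a_{R+1}/2$ for all $i\in[R]$. Choose $w$ so that the gaps $g_j=w_j-w_{j+1}$ are
$$g_{2i-1}=a_i,\qquad g_{2i}=a_i+\delta_i\qquad(i\in[R]).$$
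In particular $g=a_1$. Let $z_j=x_{j+1}/x_j$, which has cost $g_j$, and let $A_j=(x_j+\cdots+x_l)/x_j$. Note that $A_j=1+z_jA_{j+1}$.

\smallskip
\noindent\emph{Step 1: reaching the $j$-th variable.} Let $\xi_j=\phi(1,\dots,1)$ have level $j-1$. Put $C_{2i-1}=4a_i$ and $C_{2i}=2a_i+\delta_i$. We claim that
\begin{equation}\label{eq:advance}
F_{\xi_j}\sim A_j+\hi{C_j}\qquad\text{for all } j\in[2R].
\end{equation}
This is clear for $j=1$. Suppose that it holds for some $j<2R$. Then $F_{\xi_j}\sim1+G$, where $G=z_jA_{j+1}+\hi{C_j}$. One term of $G$ is $z_j$, and all the others have cost at least $\min\{g_j+g_{j+1},C_j\}>g_j$. By the last assertion of Lemma~\ref{lem:expand},
$$F_{\xi_{j+1}}\sim G+\hi{g_j+\min\{g_j+g_{j+1},C_j\}}\sim A_{j+1}+\hi{\min\{C_j-g_j,\ g_j+g_{j+1}\}}.$$
If $j=2i-1$, then the last minimum is $\min\{3a_i,2a_i+\delta_i\}=C_{2i}$. If $j=2i$, then it is $a_i=C_{2i+1}$. This proves \eqref{eq:advance}.

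\smallskip
\noindent\emph{Step 2: independent switches of prescribed cost.} Let $i\in[R]$ and $C=a_i+a_{i+1}$. By \eqref{eq:advance}, $\xi_{2i-1}$ is a $(z_{2i-1},C)$-switch and $\xi_{2i}$ is a $(z_{2i},C)$-switch. Put $u_i=z_{2i}/z_{2i-1}$. Then $c(u_i)=\delta_i$, and $2\delta_i\le a_{i+1}=C-c(z_{2i-1})$. By Lemma~\ref{lem:gate}, the character
$$\xi_{2i}\ominus\cX(\xi_{2i-1};\phi_0)$$
is a $u_i$-switch of level $2i+1$. Using Lemma~\ref{lem:gate}(i), we raise its level to $2R+1$, and we call the resulting switch $\sigma_i$. The monomials $u_1,\dots,u_R$ are multiplicatively independent, because $z_1,\dots,z_{2R}$ are.

\smallskip
\noindent\emph{Step 3: iterated differences.} For a binary word $\omega$, let $|\omega|$ be its number of ones. Fix $v$ as in (ii). To each word $\omega$ of length $2D$ we assign an index $i(\omega)\in[R]$ with $e(i(\omega))=|\omega|$. There is no choice unless $|\omega|=D$. Among the $\binom{2D}{D}$ words with $|\omega|=D$, we assign $i_j$ to exactly $v_j$ words for each $j\in[d]$, and $i_0$ to the rest.

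For words of length $2D$ let $\zeta_\omega=\sigma_{i(\omega)}$, and for shorter words define
$$\zeta_\omega=\zeta_{\omega1}\ominus\zeta_{\omega0}.$$
We claim that if $\omega$ has length $2D-j$, then $\zeta_\omega$ is a $u_\omega$-switch of level $2R+1+2j$, for a monomial $u_\omega$ of cost $\epsilon\,2^{-j}(3/2)^{|\omega|}$. This holds for $j=0$ by Step 2. For $j>0$, the inductive hypothesis gives $c(u_{\omega1})=\frac32c(u_{\omega0})$. So Lemma~\ref{lem:gate}(ii) applies with $C=2c(u_{\omega0})$, and the claim follows with $u_\omega=u_{\omega1}/u_{\omega0}$.

The empty word therefore gives a switch of level $2R+1+4D=8D+2d+3$ for the monomial
$$\prod_{\omega\in\{0,1\}^{2D}}u_{i(\omega)}^{(-1)^{|\omega|}}=u\,q^v,\qquad\text{where}\quad q_j=(u_{i_j}/u_{i_0})^{(-1)^D}$$
and $u$ is the value of this product for $v=0$. The $q_j$ are multiplicatively independent. They have cost $0$, because $\delta_{i_j}=\delta_{i_0}$. Finally, $2c(u)=2\epsilon\,4^{-D}\le a_1=g$.
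\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product2}]
Let $\mathcal I_1=\{\phi_0,\phi_1\}$. Recursively, let $\mathcal I_{h+1}$ consist of the characters $\cX(\eta;\phi_0)$ and $\cY(\eta,\eta')$, for $\eta,\eta'\in\mathcal I_h$ with $\eta\ne\eta'$. We have $F_{\phi_0}=s_{(2)}\sim1+\hi{g}$ and $F_{\phi_1}=s_{(1,1)}\sim1+\hi{g}$. By Lemma~\ref{lem:expand} and induction, $F_\eta\sim1+\hi{g}$ for all $\eta\in\mathcal I_h$ and all $h$. Also $|\mathcal I_{h+1}|=\frac12|\mathcal I_h|(|\mathcal I_h|+1)$, so these sets have sizes $2,3,6,21,\dots$ and $|\mathcal I_h|\ge2^{h-1}$.

Let $j=\lceil\log r\rceil$. After appending copies of $\phi_0$ to the list, we may assume that $r=2^j$. We can raise the level $h$ of $\theta_i$ by one, replacing $\theta_i$ by $\cY(\theta_i,\eta)$ for some $\eta\in\mathcal I_h\setminus\{\theta_i\}$. This multiplies $F_{\theta_i}$ by $F_\eta$, which is harmless. So we may assume that every $\theta_i$ has level $h=\max\{k,j+2\}$.

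Now $|\mathcal I_h|\ge2r$, so we can choose distinct $\eta_1,\dots,\eta_r\in\mathcal I_h\setminus\{\theta_1,\dots,\theta_r\}$. The $r$ characters $\cY(\theta_i,\eta_i)$ are then distinct. Combining an even number of distinct characters in disjoint pairs by means of $\cY$ again produces distinct characters. After $j$ rounds of this we are left with one character $\theta$. It has level $h+1+j\le k+2j+2$, and $F_\theta=\prod_iF_{\theta_i}F_{\eta_i}$.
\end{proof}

\section{Odd primes}\label{sec:odd}

In this section $p$ is an odd prime, and implied constants may depend on $p$. We do not have an analogue of Theorem A here. Instead, we recover a count of subset sums as a linear combination of Sylow branching coefficients.

\begin{prop}\label{prop:odd}
Let $v_1,\dots,v_m,b\in\N_0^d$, and suppose that $|v_i|=V\ge2$ for all $i$. Put $B=2^dmV$. The number of $J\subseteq[m]$ with $\sum_{i\in J}v_i=b$ can be computed in time $B^{O(1)}$, given the values of $B^{O(1)}$ Sylow branching coefficients of symmetric groups of degree at most $B^{O(1)}$.
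\end{prop}

Let $l\ge5$ and $w=(13,4,1,0,\dots,0)\in\R^l$. Then
$$c(x_2/x_1)=9,\qquad c(x_3/x_2)=3,\qquad c(x_j/x_3)=1\quad(j\ge4).$$

\begin{defn}
A non-trivial character $\theta$ \emph{represents} a homogeneous symmetric function $G$ if
$$\lead F_\theta=x_1^{\alpha_1}x_2^{\alpha_2}x_3^{\alpha_3}\,G(x_4,\dots,x_l)$$
for some $\alpha\in\N_0^3$.
\end{defn}

In this situation Lemma~\ref{lem:face} gives
\begin{equation}\label{eq:represent}
\langle G,s_\tau\rangle=Z_\theta^{(\alpha_1,\alpha_2,\alpha_3,\tau)}
\end{equation}
for every partition $\tau$ of $\deg G$ with at most $l-3$ parts.

\begin{lemma}\label{lem:represent}
The following hold.
\begin{itemize}
\item[(i)] If $G_1,\dots,G_r$ are represented at levels at most $k$, then $G_1\cdots G_r$ is represented at level at most $k+\lceil\log r\rceil$.
\item[(ii)] Suppose that $G$ is represented at level $k$ and that $G(x_4,\dots,x_l)$ has at least two terms. Then $\sT_1G$ is represented at level $k+1$, and it also has at least two terms.
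\item[(iii)] For $K,s\in\N$, the constant $K$ is represented at level $2+\lceil\log K\rceil$, and $sy_0$ is represented at level $3+\lceil\log s\rceil$.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout this proof, the monomials suppressed by $\sim$ involve only $x_1,x_2,x_3$. By Lemma~\ref{lem:expand}, the trivial character $\mathbf 1$ of any level satisfies $F_{\mathbf 1}\sim1+\hi{9}$.

(i) Let $\theta$ and $\theta'$ be non-trivial characters of the same level. Since $p\ge3$, the characters $\cY(\theta,\theta',\mathbf 1,\dots,\mathbf 1)$ and $\cY(\theta,\mathbf 1,\dots,\mathbf 1)$ are defined, even if $\theta=\theta'$, and they are non-trivial. The second construction lets us equalise levels. Hence, for any non-trivial $\theta_1,\dots,\theta_r$ of levels at most $k$, there is a non-trivial $\theta$ of level $k+\lceil\log r\rceil$ with
\begin{equation}\label{eq:oddproduct}
F_\theta\sim F_{\theta_1}\cdots F_{\theta_r}\,(1+\hi{9}).
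\end{equation}
Taking leading terms proves (i).

(ii) If $\lead F$ has $r\ge2$ terms, then \eqref{eq:necklace} shows that $\lead\sT_1F=\sT_1\lead F$, and that this has $(r^p-r)/p\ge2$ terms. So if $\theta$ represents $G$, then $\cX(\theta;\phi_1)$ represents $\sT_1G$.

(iii) Two applications of Lemma~\ref{lem:expand} give
$$F_{\phi(1)}\sim1+\frac{x_3+\cdots+x_l}{x_2}+\hi{9}\qquad\text{and}\qquad F_{\phi(1,1)}\sim1+\frac{x_4+\cdots+x_l}{x_3}+\hi{3}.$$
Apply \eqref{eq:oddproduct} to $K$ copies of $\phi(1)$, and to $s$ copies of $\phi(1,1)$. We obtain characters $\eta$ and $\eta'$ with
$$F_\eta\sim1+K\,\frac{x_3}{x_2}+\hi{4}\qquad\text{and}\qquad F_{\eta'}\sim1+s\,\frac{x_4+\cdots+x_l}{x_3}+\hi{2}.$$
By Lemma~\ref{lem:expand}, $\cX(\eta;\phi_1)$ represents $K$ and $\cX(\eta';\phi_1)$ represents $sy_0$.
\end{proof}

The next lemma lets us isolate one cycle type. It concerns the terms of a Schur function with the fewest power sum factors, which were studied in general in \cite{CS}.

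\begin{lemma}\label{lem:isolate}
Let $\tau$ and $\rho$ be partitions of the same size, each with exactly $\ell$ parts, all of which are powers of $p$. Suppose that every part of $\tau$ is at least $2\ell$. Then $\chi^\tau(\rho)\neq0$ if and only if $\rho=\tau$.
\end{lemma}

\begin{proof}
By the Frobenius character formula \cite[I.7]{Mac},
$$\chi^\tau(\rho)=\sum_{\pi\in\fS_\ell}\operatorname{sgn}(\pi)\,\Big[\prod_{i=1}^\ell x_i^{\tau_i-i+\pi(i)}\Big]\ \prod_{j=1}^\ell(x_1^{\rho_j}+\cdots+x_\ell^{\rho_j}),$$
where the square brackets extract a coefficient. Each exponent $\tau_i-i+\pi(i)$ lies strictly between $\tau_i/2$ and $2\tau_i$, and in particular is positive. A monomial of the last product which involves all $\ell$ variables has the parts of $\rho$ as its exponents. The only power of $p$ strictly between $\tau_i/2$ and $2\tau_i$ is $\tau_i$. So only the identity permutation can contribute, and it does so exactly when $\rho=\tau$.
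\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
Let $\sigma=v_1+\cdots+v_m$. We may assume that $b\le\sigma$ entrywise and that $|b|=kV$ for an integer $k$, since otherwise there are no solutions. Every solution $J$ then has $|J|=k$. Put
$$\ell=V(pk+m-k),\qquad l=\ell+3.$$
Let $j_0$ be minimal with $p^{j_0}\ge2\ell$, and let $j_r=j_0+2r$ for $r\in[d]$. Let $\tau$ be the partition which has, for each $r\in[d]$, exactly $pb_r$ parts equal to $p^{j_r}$ and $\sigma_r-b_r$ parts equal to $p^{j_r+1}$. Then $\tau$ has $\ell$ parts, and $|\tau|=\sum_r\sigma_rp^{j_r+1}\le B^{O(1)}$.

For $K,s\in\N$, define
$$L_j=\sT_1^{\,j}(sy_0),\qquad G_i=\prod_{r=1}^dL_{j_r}^{\,v_{i,r}},\qquad H=\prod_{i=1}^m\sT_1(KG_i)=\prod_{i=1}^m\frac{K^pG_i^p-K\,\psi G_i}{p}.$$
The symmetric function $H$ has degree $|\tau|$. The number $\Phi(K,s)=\langle H,s_\tau\rangle$ is a polynomial in $K$ and $s$, of degree at most $pm$ in $K$ and at most $|\tau|$ in $s$.

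\smallskip
\noindent\emph{Step 1: computing $\Phi$.} Let $K\in[pm+1]$ and $s\in[\,|\tau|+1]$. By Lemma~\ref{lem:represent}, $H$ is represented by an explicit character of level
$$O(\log K+\log s+j_d+\log V+\log m)=O(\log B).$$
The three exponents $\alpha_i$ are found by following the construction. By \eqref{eq:represent}, the value $\Phi(K,s)$ is a Sylow branching coefficient of a symmetric group of degree $B^{O(1)}$. (It is $0$ if the sequence in \eqref{eq:represent} is not a partition.) Interpolating these values gives every coefficient of $\Phi$.

\smallskip
\noindent\emph{Step 2: the coefficient of $K^{pk+m-k}s^\ell$.} The coefficient of $K^{pk+m-k}$ in $H$ is
$$\frac{(-1)^{m-k}}{p^m}\sum_{|J|=k}\ \prod_{i\in J}G_i^p\prod_{i\notin J}\psi G_i.$$
From $L_0=sy_0$ and $L_{j+1}=(L_j^p-\psi L_j)/p$ we obtain
$$L_j\equiv s\,(-p)^{-j}\,y_j\pmod{s^2}.$$
Write $\beta=\sum_{i\in J}v_i$. The summand indexed by $J$ is therefore divisible by $s^\ell$, and its coefficient of $s^\ell$ is
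$$\prod_{r=1}^d(-p)^{-j_r(p\beta_r+\sigma_r-\beta_r)}\;y_{j_r}^{\,p\beta_r}\;y_{j_r+1}^{\,\sigma_r-\beta_r}.$$
This is a non-zero multiple of the power sum indexed by a partition $\rho$ with $\ell$ parts, and the multiple depends only on $\beta$. The $2d$ indices $j_r$ and $j_r+1$ are distinct, so $\rho=\tau$ if and only if $\beta=b$.

Pairing that power sum with $s_\tau$ gives $\chi^\tau(\rho)$. By Lemma~\ref{lem:isolate}, the coefficient of $K^{pk+m-k}s^\ell$ in $\Phi$ is thus the number of solutions $J$ times an explicit non-zero constant. The character value in this constant is $\chi^\tau(\tau)$, which by the proof of that lemma is the product of the factorials of the multiplicities of the parts of $\tau$.
\end{proof}

\section{Proofs of Theorems B and C}\label{sec:final}

\begin{proof}[Proof of Theorem B]
(i) Let $k$ be maximal with $p^k\le n$. The function $F_\theta$ is a polynomial in $y_0,\dots,y_k$ with at most $(n+1)^{k+1}=n^{O(\log n)}$ monomials. By \eqref{eq:rec}, we can compute it with $O(n)$ operations on polynomials of this size. The coefficients that occur are rational numbers with $n^{O(1)}$ digits. Since $Z^\lambda_\theta=\langle F_\theta,s_\lambda\rangle$, it remains to find $\chi^\lambda(\rho)$ for all $\rho\vdash n$ whose parts are powers of $p$.

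Up to centraliser orders, these character values are the coefficients of the polynomial in $y_0,\dots,y_k$ obtained from $s_\lambda$ by setting all other power sums to zero. We can evaluate this polynomial at any point of $\{0,\dots,n\}^{k+1}$ in polynomial time, using Newton's identities and the Jacobi--Trudi determinant. Interpolation then gives its coefficients in time $n^{O(\log n)}$.

\smallskip
(iii) Given a formula of size $M$, let $v_1,\dots,v_m,b$ be as in Lemma~\ref{lem:subset}. Apply Theorem A to $f=\prod_i(1+t^{v_i})$, with $N=d\cdot10^d$. In time $2^{O(\sqrt M)}$ we obtain $\theta\in\Irr(P_n)$ and $\Lambda$, with $n\le2^{\kappa\sqrt M}$ for an absolute constant $\kappa$. The formula is satisfiable if and only if $\Lambda(b)\in\Omega(\theta)$. An algorithm running in time $O(n^{\varepsilon\log n})$ would therefore decide satisfiability in time $2^{\varepsilon\kappa^2M+O(\sqrt M)}$. This contradicts ETH when $\varepsilon$ is small enough.

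\smallskip
(ii) For $p=2$ this follows from (iii). Let $p$ be odd, and start again from Lemma~\ref{lem:subset}. Put $V=d\cdot10^d$, and append to each $v_i$ the entry $V-|v_i|$. The formula is satisfiable if and only if, for some $k\in\{0,\dots,m\}$ with $kV\ge|b|$, the vector $(b,kV-|b|)$ is a subset sum of the extended vectors. By Proposition~\ref{prop:odd}, we can decide this in time $2^{O(\sqrt M)}$ from $2^{O(\sqrt M)}$ Sylow branching coefficients, each with $n\le2^{O(\sqrt M)}$. We conclude as in (iii).
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $F_k=\sT_1^{\,k}(x_1+x_2+x_3)$ for $k\ge0$. The Newton polygon of $s_\lambda(x_1,x_2,x_3)$ is the convex hull of the permutations of $\lambda$. So $Q_k$ is the Newton polygon of $F_k$, and we use this to define $Q_0$ and $Q_1$ as well. It also follows that every vertex of $Q_k$ which is a partition lies in $\Omega_3(\phi)$.

Let $L=\{\gamma\in\Z^3\mid\gamma_1+\gamma_2+\gamma_3=0\}$. We prove the following by induction on $k$:
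\begin{itemize}
\item[$(*)$] every vertex $\alpha$ of $Q_k$ has coefficient $1$ in $F_k$, and if $\alpha+\beta$ and $\alpha+\beta'$ are its two neighbouring vertices, then $\beta,\beta'$ is a basis of $L$.
\end{itemize}
This is clear for $k=0$. Assume $(*)$ for $k$. Let $w\in\R^3$ be generic, and let $\alpha$ be the vertex of $Q_k$ of least cost. Label its neighbours so that $0<c(x^\beta)<c(x^{\beta'})$. By $(*)$, every exponent of $F_k$ lies in $\alpha+\N_0\beta+\N_0\beta'$. Thus $F_k=x^\alpha(1+G)$, where $x^\beta$ is the unique cheapest term of $G$. Lemma~\ref{lem:expand} gives
$$\lead F_{k+1}=x^{3\alpha+\beta}.$$
As $w$ varies, every pair $(\alpha,\beta)$ occurs. Hence the vertices of $Q_{k+1}$ are exactly the points trisecting the edges of $3Q_k$, and each has coefficient $1$. The neighbours of $3\alpha+\beta$ are $3\alpha+2\beta$ and $3\alpha+\beta'$. Since $\beta,\beta'-\beta$ is a basis of $L$, this proves $(*)$ for $k+1$. It also proves the first assertion of the theorem.

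The polygon $Q_k$ has $3\cdot2^k$ vertices and is invariant under $\fS_3$. For $k\ge1$, the lines $\gamma_i=\gamma_j$ meet its boundary only at midpoints of edges. Indeed, this holds for the hexagon $Q_1$, and it is preserved by trisection. So exactly $2^{k-1}$ vertices of $Q_k$ are partitions.

Now let $k\ge2$, and let $\alpha$ be one of the $2^{k-2}$ vertices of $Q_{k-1}$ which are partitions. Then $3\alpha$ is a partition of $n$ outside $Q_k$, so $3\alpha\notin\Omega_3(\phi)$. On each of the two edges of $3Q_{k-1}$ at $3\alpha$, the trisection point nearer to $3\alpha$ comes before the midpoint. It is therefore a partition, and lies in $\Omega_3(\phi)$.

Suppose that a linear inequality holds on $\Omega_3(\phi)$ and fails at two of the points $3\alpha$. The set where it fails is a half-plane, which meets the boundary of $3Q_{k-1}$ in a connected set. This set contains a whole edge at one of the two points, and hence an element of $\Omega_3(\phi)$. This is a contradiction. So each of the $2^{k-2}$ points $3\alpha$ requires its own inequality.
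\end{proof}

\begin{eg}
Let $p=3$. The vertices of $Q_2$ which are partitions are $(6,2,1)$ and $(5,4)$. Trisecting, we find that
$$(18,5,4),\qquad(17,8,2),\qquad(16,10,1),\qquad(14,13)$$
all label constituents of $\phi(1,1,1)\up^{\fS_{27}}$, each with multiplicity $1$. The partitions $(18,6,3)$ and $(15,12)$ do not label constituents.\hfill$\lozenge$
\end{eg}

\end{document}
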